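# Quantum and Secure Degrees of Freedom of the Bosonic Wiretap Channel with Helpers: Coherent Blind Jamming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bosonic wiretap channel, a beam splitter of transmissivity $0<\lambda<1$, when a helper prepares the second input port and each input carries $N$ photons on average. Such a passive helper is known to make the quantum capacity positive at every transmissivity, but the growth of the capacities with $N$ was not known. We show that the quantum capacity is $(\frac12+o(1))\log N$ if and only if $\lambda$ is irrational. We also show that the secrecy capacity is $(\frac23+o(1))\log N$ whenever $\lambda$ is neither rational nor a quadratic irrational. This exceeds the $\frac12$ secure degrees of freedom of the classical Gaussian channel with one helper. Our scheme is based on the blind cooperative jamming of Xie and Ulukus, with part of each jamming signal sent in superposition. With two or more helpers and an unknown single-mode eavesdropper, the same idea achieves one full secure degree of freedom.

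## I. Introduction

The wiretap channel goes back to Wyner [1]. Its secrecy capacity was found for general discrete channels by Csiszár and Körner [2], and for Gaussian channels by Leung-Yan-Cheong and Hellman [3]. Devetak [4] and Cai, Winter and Yeung [5] carried the theory over to quantum channels. The basic optical example is the bosonic wiretap channel [6], a beam splitter whose two outputs go to the receiver and to the eavesdropper. When its second input is the vacuum, its quantum and secrecy capacities stay bounded as the photon number $N$ grows, and they vanish for $\lambda\le\frac12$ [7].

In devices such as quantum transducers, the second input can be controlled. This leads to the passive environment-assisted capacities of Karumanchi, Mancini, Winter and Yang [8]. Oskouei, Mancini and Winter extended them to bosonic systems and evaluated them for Gaussian helper states [9]. Lami, Plenio, Giovannetti and Holevo showed that non-Gaussian helper states give a positive constant rate at every $\lambda>0$ [10]. Wang and Jiang found that Gottesman–Kitaev–Preskill grid states allow perfect transmission, and give infinite capacity at irrational $\lambda$ if the energy is unlimited [11]. Finite energies are studied numerically in [11]; see also [12]. In the other direction, the general upper bound of [13] grows like $\log N$ for a pure helper state. To our knowledge, the leading term of neither capacity was known for any $0<\lambda<1$.

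In this paper, we find both leading terms for all but countably many $\lambda$. Measured in units of $\log N$, the channel has $\frac12$ quantum degrees of freedom (d.o.f.) and $\frac23$ secure d.o.f. For comparison, Xie and Ulukus proved that the classical Gaussian wiretap channel with $M$ helpers has $\frac{M}{M+1}$ secure d.o.f. [14], [15]. Thus one quantum helper does as well as two classical helpers. We further show that two quantum helpers remove the secrecy penalty altogether against a single-mode eavesdropper, without its channel state information (CSI).

Xie and Ulukus gave two schemes, both based on real interference alignment [16]. In [14], each jamming signal covers one message signal at the eavesdropper. In the blind scheme of [15], the transmitter jams along with the helpers. The jamming signals collapse into a small space at the receiver, while at the eavesdropper they remain distinct and fill its entire space. The power constraint then leaves no room for the message to leak.

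Our secure scheme keeps this blind structure, but the transmitter and the helper each send two jamming signals. One is drawn at random and the other is sent in superposition. The four signals fill all three dimensions of the eavesdropper and align in two dimensions at the receiver. The third dimension at the receiver carries a message. A second message is written in the phase of the transmitter's superposition, which recovers one of the two jammed dimensions.

Grid states for the helper, and joint displacements of the inputs that act on the receiver alone, are taken from [11]. Our converse follows the outline of [14], with quantum entropy inequalities in place of classical ones. The loss at rational $\lambda$ parallels [17], [18], and its proof adapts the entropic sumset calculus [19]. Quantum sumset inequalities in finite dimensions were obtained by Goodarzi [20].

## II. System Model and Definitions

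The bosonic wiretap channel with one helper is given by the mode relations
$$Y_1=tX_1+rX_2,\qquad Y_2=rX_1-tX_2, \tag{1}$$
where $t=\sqrt\lambda$ and $r=\sqrt{1-\lambda}$. The modes $X_1,X_2,Y_1,Y_2$ belong to the transmitter, the helper, the receiver and the eavesdropper, respectively. On position wave functions, (1) is an orthogonal change of variables. Boldface denotes $n$ channel uses, $S$ is the von Neumann entropy, and logarithms are natural. We write
$$\rho=\frac{\lambda}{1-\lambda},\qquad \kappa=\log\frac1{1-\lambda},\qquad G(N)=(N+1)\log(N+1)-N\log N,$$
so that $G(N)=\log N+O(1)$.

The helper may prepare any state of $\mathbf X_2$, possibly mixed and entangled across channel uses. It shares no correlation with any other party. Each of $\mathbf X_1$ and $\mathbf X_2$ has mean photon number at most $nN$.

A secrecy rate $R$ is achievable if, for every $\epsilon>0$, some code delivers a uniform message $W$ of entropy at least $nR$ with error probability at most $\epsilon$ and with $I(W;\mathbf Y_2)\le n\epsilon$. For quantum communication, the transmitter prepares a joint state of $\mathbf X_1$ and a reference system of dimension at least $e^{nR}$. The receiver must recover a maximally entangled state with the reference, with fidelity at least $1-\epsilon$. The suprema of the achievable rates are $C_s$ and $C_q$, and
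$$D_s=\lim_{N\to\infty}\frac{C_s}{\log N},\qquad D_q=\lim_{N\to\infty}\frac{C_q}{\log N}.$$
We use $\underline D$ and $\overline D$ for the lower and upper limits. Both capacities are $0$ at $\lambda=0$ and $G(N)$ at $\lambda=1$, so we take $0<\lambda<1$.

We use three known facts.

**(F1)** Thermal states maximize entropy at a given photon number. Hence a normalized real linear combination $\mathbf Y$ of independent inputs satisfies $S(\mathbf Y)\le nG(N)$. Mean values do not matter here, since displacements preserve entropy.

**(F2)** Let $\mathbf Y=\sqrt\mu\,\mathbf X\pm\sqrt{1-\mu}\,\mathbf X'$, where the two $n$-mode inputs are independent and have finite energy. The quantum entropy power inequality [21]–[23] states that $e^{S(\mathbf Y)/n}\ge\mu e^{S(\mathbf X)/n}+(1-\mu)e^{S(\mathbf X')/n}$. In particular, $S(\mathbf Y)\ge S(\mathbf X)+n\log\mu$.

**(F3)** For a finite-dimensional memoryless channel and any ensemble of input states indexed by $V$, random binning achieves the secrecy rate $I(V;Y_1)-I(V;Y_2)$ [4], [5]. If the map to $Y_1Y_2$ is an isometry, then $S(Y_1)-S(Y_2)$ is achievable both as a quantum rate and as a secrecy rate [4].

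**Theorem 1.**

1. *For all $\lambda$ and $N$,*
$$C_q\le\tfrac12\big(G(N)+\kappa\big),\qquad C_s\le\tfrac23\big(G(N)+\kappa\big). \tag{2}$$
2. *If $\lambda$ is irrational, then $D_q=\frac12$. If $1,\lambda,\lambda^2$ are rationally independent, then $D_s=\frac23$.*
3. *If $\lambda$ is rational, then $0<\underline D_q\le\overline D_q<\frac12$ and $0<\underline D_s\le\overline D_s<\frac23$.*

## III. Achievable Schemes with One Helper

### A. Signal constellations

Each signal is a string of $K$ real digits. A scheme uses finitely many finite digit alphabets $\mathcal A\subset\mathbb R$, which do not depend on $K$. Let $\Gamma\ge2$ bound the size of every difference set $\mathcal A-\mathcal A$, and put $d=K^{-2}\Gamma^{-K}$.

Draw $\theta_1,\theta_2,\ldots$ independently and uniformly from $[0,1]$. We want
$$\Big|\sum_{k=1}^K\theta_k(z_k-z_k')\Big|\ge d\qquad\text{for all distinct }z,z'\in\mathcal A^K. \tag{3}$$
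There are at most $\Gamma^K$ differences $z-z'$. Each has an entry of modulus at least $d_{\mathcal A}$, the minimum distance of $\mathcal A$, so it violates (3) with probability at most $2d/d_{\mathcal A}$. Thus (3) fails with probability at most $2/(K^2d_{\mathcal A})$. By the Borel–Cantelli lemma, almost every sequence $\theta$ satisfies (3) for all our alphabets and all large $K$. We fix such a sequence.

For $z\in\mathbb R^K$, let $|z\rangle$ be the single-mode state with a real Gaussian wave function, mean position $d^{-1/2}\sum_k\theta_kz_k$, and position variance $d/K^2$. We call it a *packet*. All packets have the same width, so (1) acts exactly as
$$|z\rangle|z'\rangle\ \longmapsto\ |tz+rz'\rangle\,|rz-tz'\rangle. \tag{4}$$
All inputs and outputs therefore lie in finite-dimensional spaces, and (F3) applies.

By (3), distinct packets over one alphabet have overlap at most $e^{-K^2/8}$. There are $e^{O(K)}$ of them, so their Gram matrix is within $e^{-K^2/8+O(K)}$ of the identity. Every state below is built from $e^{O(K)}$ packets with bounded amplitudes. Orthonormalizing the packets thus changes it by $e^{-K^2/8+O(K)}$ in trace norm, and changes its entropies by $o(1)$ by Fannes' inequality. We may therefore *compute as if the packets over one alphabet were orthonormal*. The same holds after a common translation of these packets.

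Each packet has mean photon number $O(K^2/d)$. The off-diagonal matrix elements of the photon number operator are at most $e^{O(K)}$ times the overlaps. Hence every state in the span of the input packets meets the energy constraint with
$$N_K=O(K^4\Gamma^K),\qquad \log N_K=K\log\Gamma+o(K). \tag{5}$$
The capacities are nondecreasing in $N$, and $\log N_{K+1}/\log N_K\to1$. Consequently, a rate of $KI-o(K)$ at energy $N_K$ proves that $\underline D\ge I/\log\Gamma$.

### B. Secure messages

Suppose that $1,\lambda,\lambda^2$ are rationally independent. Then so are $1,\rho,\rho^2$, because $\mathbb Q(\rho)=\mathbb Q(\lambda)$. Choose a real $\alpha\notin\mathbb Q(\rho)$ and a large integer $Q$. In this subsection, $O(1)$ is independent of both $Q$ and $K$.

We use the sine window familiar from phase estimation [24],
$$f(u)=\sqrt{\frac2{Q+1}}\,\sin\frac{\pi u}{Q+1},\qquad u=1,\ldots,Q,$$
with $f=0$ elsewhere. It satisfies
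$$\sum_uf(u)^2=1,\qquad \sum_uf(u)f(u+1)=\cos\frac\pi{Q+1},\qquad f(u)^2\le\frac2Q. \tag{6}$$
For a string $c$, put $f(c)=\prod_kf(c_k)$.

Let $V,\Phi,U_1,U_2$ be independent and uniform on $\{1,\ldots,Q\}^K$. The pair $(V,\Phi)$ carries the message. The strings $U_1$ and $U_2$ are the private jamming signals of the transmitter and the helper, drawn afresh in each channel use. The two inputs are
$$\sum_cf(c)\,e^{2\pi i\,\Phi\cdot c/Q}\,\Big|\frac{\alpha V+U_1+\rho c}{t}\Big\rangle,\qquad \sum_{c'}f(c')\,\Big|\frac{c'+\rho U_2}{r}\Big\rangle. \tag{7}$$
By (4), the term indexed by $(c,c')$ arrives as the product of the packets
$$Y_1:\quad\big|\alpha V+(U_1+c')+\rho\,(c+U_2)\big\rangle, \tag{8}$$
$$Y_2:\quad\big|\tfrac rt\big(\alpha V+U_1+\rho\,(c-c')-\rho^2U_2\big)\big\rangle. \tag{9}$$

We impose (3) on four alphabets. Two are those of the inputs (7), with the digits of $c$ and $c'$ allowed to reach $Q+1$. The third is that of (8). The fourth is that of (9) with the term $\alpha V$ deleted. We can take $\Gamma=(4Q)^3$ for all four.

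The energy (5) thus gives each mode room for three dimensions, each worth $K\log Q$. The jamming signals take all three in (9), but only two in (8). Moreover, raising $c$ and $c'$ together leaves (9) unchanged. The receiver can therefore observe the phase along this direction without access to $Y_2$.

By (F3),
$$C_s\ge I(V,\Phi;Y_1)-I(V,\Phi;Y_2). \tag{10}$$

We begin with the receiver's term, which equals $I(V;Y_1)+I(\Phi;Y_1|V)$. Since $1,\rho,\alpha$ are rationally independent, different values of $V$ use disjoint sets of packets in (8). Hence $I(V;Y_1)=K\log Q-o(1)$.

To recover $\Phi$, the receiver measures the momentum $p$ of $Y_1$. Let $\tau_k=d^{-1/2}(1+\rho)\theta_k$. The operator $e^{-i\tau_kp}$ translates $Y_1$ by $\tau_k$. By (8) and (9), this is the same as raising both $c_k$ and $c'_k$ by one in the input packets. Evaluating its expectation on (7) and using (6) gives
$$\mathbb E\big[e^{-i\tau_kp}\,\big|\,V,\Phi\big]=e^{-2\pi i\Phi_k/Q}\cos^{m}\frac{\pi}{Q+1}+o(1), \tag{11}$$
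where $m=2$ is the number of inputs.

Let $\eta_k\in[-\pi,\pi]$ be $\tau_kp-2\pi\Phi_k/Q$ reduced modulo $2\pi$. Since $1-\cos\eta\ge2\eta^2/\pi^2$ on this interval, (11) implies
$$\mathbb E\,\eta_k^2\le\frac{m\pi^4}{4Q^2}+o(1).$$
Let $\hat\Phi_k$ be the integer nearest to $Q\tau_kp/2\pi$. Modulo $Q$, the error $\hat\Phi_k-\Phi_k$ has modulus at most $Q|\eta_k|/\pi$. It is therefore an integer with second moment at most $3m$ for large $K$, and its entropy is $O(1)$. Summing over $k$ and using data processing, we get $I(\Phi;Y_1|V)\ge K(\log Q-O(1))$. Hence
$$I(V,\Phi;Y_1)\ge K\big(2\log Q-O(1)\big). \tag{12}$$

We turn to the eavesdropper's term. For fixed $V,\Phi,U_1,U_2$, distinct pairs $(c,c')$ give distinct packets in (8). Tracing out $Y_1$ therefore leaves a mixture of the packets (9), in which $c$ and $c'$ are independent with law $f^2$.

Now average over $U_1$ and $U_2$. Since $1,\rho,\rho^2$ are rationally independent, distinct triples $(U_1,c-c',U_2)$ give distinct packets in (9) for fixed $V$. Also, $H(c-c')\ge H(c)\ge K\log(Q/2)$ by (6). Thus
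$$S(Y_2|V,\Phi)=H(U_1)+H(c-c')+H(U_2)-o(1)\ge K\log(Q^3/2)-o(1).$$
As in [15], we bound the unconditional entropy by the energy constraint alone. By (F1) and (5),
$$I(V,\Phi;Y_2)\le G(N_K)-S(Y_2|V,\Phi)\le7K\log2+o(K). \tag{13}$$

Substituting (12) and (13) into (10) yields
$$\underline D_s\ge\frac{2\log Q-O(1)}{3\log(4Q)}.$$
Letting $Q\to\infty$ proves $\underline D_s\ge\frac23$.

### C. Quantum messages

Here we use a coherent form of the scheme in [14]. Let $V$ and $U$ be any independent real random variables with finite supports. The transmitter's input is the mixture of the packets $|v/t\rangle$, where the $K$ digits of $v$ are i.i.d. copies of $V$. The helper sends the pure state $\sum_u\sqrt{P_U^K(u)}\,|u/r\rangle$. Given $v$, the output is
$$\sum_u\sqrt{P_U^K(u)}\;|v+u\rangle\,\big|\tfrac rt(v-\rho u)\big\rangle.$$
We impose (3) on the two input alphabets and the two output alphabets. The last display is then a Schmidt decomposition, so both marginals are diagonal in the packets. Averaging over $v$ gives $S(Y_1)=KH(V+U)+o(1)$ and $S(Y_2)=KH(V-\rho U)+o(1)$. By (F3),
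$$\min\{\underline D_q,\underline D_s\}\ge\frac{H(V+U)-H(V-\rho U)}{\log\Gamma}. \tag{14}$$

If $\lambda$ is irrational, take $V/\rho$ and $U$ uniform on $\{1,\ldots,Q\}$. Then $H(V+U)=2\log Q$ and $H(V-\rho U)\le\log2Q$, and we can take $\Gamma=(2Q)^2$. Letting $Q\to\infty$ proves $\underline D_q\ge\frac12$.

For any $\lambda\ne\frac12$, the same choice with $Q=2$ makes the numerator of (14) equal to $\frac12\log2$. For $\lambda=\frac12$, taking $V$ and $-U$ uniform on $\{0,1,3\}$ makes it $\frac13\log\frac43$. Both lower limits are therefore positive for every $\lambda$.

## IV. Converse

### A. Arbitrary transmissivity

Suppose that the states of $\mathbf X_1$ and $\mathbf X_2$ are mixtures indexed by independent discrete labels $L_1$ and $L_2$. Let $x_1,x_2,y_1,y_2$ be the entropies of $\mathbf X_1,\mathbf X_2,\mathbf Y_1,\mathbf Y_2$ given both labels, divided by $n$. We apply (F2) and the Araki–Lieb inequality for each value of the labels, and average. Together with (F1), this gives
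$$x_1\le y_2+\kappa,\qquad x_2\le y_1+\kappa,\qquad |y_1-y_2|\le x_1+x_2,\qquad y_1\le G(N). \tag{15}$$
Below, $\epsilon'$ denotes a quantity that vanishes with $\epsilon$ at fixed $N$.

For a quantum code, let $L_1$ index the eigenvectors of the joint state of the reference and $\mathbf X_1$. Let $L_2$ index the eigenvectors of the helper's state, so that $x_2=0$. By data processing and the Alicki–Fannes inequality, the coherent information from the reference to $\mathbf Y_1$ is at least $n(R-\epsilon')$. Coherent information is convex in the state, and it equals $S(\mathbf Y_1)-S(\mathbf Y_2)$ on each pure component. Hence
$$R-\epsilon'\le y_1-y_2\le x_1\le y_2+\kappa. \tag{16}$$
Adding the first and the last of these bounds gives $2(R-\epsilon')\le y_1+\kappa\le G(N)+\kappa$.

For a secrecy code, take $L_1=W$ and let $L_2$ be constant. Fano's inequality, the Holevo bound and (F1) give
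$$R-\epsilon'\le\tfrac1nI(W;\mathbf Y_1)\le G(N)-y_1. \tag{17}$$
By data processing, $I(W;\mathbf Y_1)\le S(\mathbf X_1)-nx_1$. By (F2) and the secrecy constraint,
$$S(\mathbf X_1)\le S(\mathbf Y_2)+n\kappa\le n(y_2+\epsilon+\kappa).$$
Combining these with (15), we obtain
$$R-\epsilon'\le y_2-x_1+\kappa\le y_1+x_2+\kappa\le2y_1+2\kappa. \tag{18}$$
Twice (17) plus (18) gives $3(R-\epsilon')\le2G(N)+2\kappa$. This proves (2), and with Section III it proves part 2 of Theorem 1.

The helper's private randomness is necessary for $\frac23$. If the eavesdropper holds a purification of the helper's state, it can measure the eigenvector label $L_2$. The same steps, conditioned on $L_2$, then give (17) and (18) with $x_2=0$. It follows that $R\le\frac12(G(N)+\kappa)$. By (14), this variant has exactly $\frac12$ secure d.o.f. at every irrational $\lambda$.

### B. Rational transmissivity

Suppose that $\lambda$ is rational, and that a sequence of codes with $N\to\infty$ and $\epsilon'\to0$ attains the pre-log of one of the bounds in (2). We derive a contradiction.

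For each code, take countably many independent copies of the two labeled inputs. A *form* is a finite real linear combination of these copies. Two forms are *disjoint* if they involve different copies. Regard the copies as orthonormal vectors. An orthonormal basis of a finite-dimensional space $\mathcal L$ of forms then defines $n\dim\mathcal L$ modes, whose entropy does not depend on the basis.

Let $s(\mathcal L)$ be the limit of this entropy, conditioned on the labels and divided by $n\log N$, along a fixed nonprincipal ultrafilter on the sequence of codes. For a single form $X$, we write $s(X)$ for the value on its span $\langle X\rangle$. By (F1), $0\le s(X)\le1$. The function $s$ is additive over disjoint sets of copies.

We need the generalized strong subadditivity of De Palma and Trevisan [25, Thm. 1], in the following case. Let $Z_1$ and $Z_2$ be subsystems of a bosonic system $Z$. Suppose that their canonical quadratures, listed together, arise from those of $Z$ by an invertible matrix $B$. Then, for any further bosonic system $Z_0$ and any joint state of finite energy,
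$$S(Z|Z_0)\le S(Z_1|Z_0)+S(Z_2|Z_0)-\log|\det B|.$$
The constant in [25] is the classical Brascamp–Lieb constant, which here is at most $-\log|\det B|$ by Fischer's determinant inequality.

Take $Z_0$ to be the modes of $\mathcal L\cap\mathcal L'$. Take $Z,Z_1,Z_2$ to be those of its orthogonal complements in $\mathcal L+\mathcal L'$, $\mathcal L$ and $\mathcal L'$. The constant is $O(n)$ and does not depend on $N$, so
$$s(\mathcal L+\mathcal L')+s(\mathcal L\cap\mathcal L')\le s(\mathcal L)+s(\mathcal L'). \tag{19}$$

Let $X,Y,Z$ be disjoint forms. Let $P,P'$ be linearly independent forms that are disjoint from $Z$. Then
$$s(X)\le s(X+Y), \tag{20}$$
$$s(X+Y+Z)+s(Y)\le s(X+Y)+s(Y+Z), \tag{21}$$
$$s(P-P')+s(Z)\le s(P+Z)+s(P'+Z). \tag{22}$$
For (20), apply (19) to $\langle X+Y\rangle$ and $\langle Y\rangle$. For (21), apply it to $\langle X+Y,Z\rangle$ and $\langle X,Y+Z\rangle$. For (22), apply it to $\langle P+Z,P'+Z\rangle$ and $\langle P,P'\rangle$, and then to $\langle P+Z\rangle$ and $\langle P'+Z\rangle$.

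Put $\Delta(X;Y)=s(X+Y)-s(X)\ge0$. From (20) and (21),
$$\Delta(X;Y+Z)\le\Delta(X;Y)+\Delta(X;Z),\qquad \Delta(X;Z)\le\Delta(X;Y)+\Delta(Y;Z). \tag{23}$$

**Lemma 1.** *If $\Delta(X;Y)=0$, then $\Delta(X;-\frac abY)=0$ for all positive integers $a,b$.*

*Proof.* Let $T,T',T''$ be disjoint copies of one form, and put $e(c)=\Delta(T;cT')$, with $e(0)=0$. Apply (22) with $P=T+cT'$, $P'=T'$ and $Z=T''$, and then use (21). This gives $e(c-1)\le e(c)+2e(1)$, so $e(-a)\le2a\,e(1)$. By symmetry, $e(1/c)=e(c)$. By (23), $e(cc')\le e(c)+e(c')$. Writing $-a/b=(-a)(-1/b)(-1)$, we get
$$e(-a/b)\le2(a+b+1)\,e(1).$$

Now let $T=T_k$ be a sum of $k$ fresh copies of $Y$. Then $\Delta(X;T_k)=0$ by (23), and $e(1)=s(T_{2k})-s(T_k)$. By (20) and (23),
$$\Delta(X;-\tfrac abY)\le\Delta(X;-\tfrac abT_k')\le\Delta(X;T_k)+e(-\tfrac ab)\le2(a+b+1)\big(s(T_{2k})-s(T_k)\big).$$
The sequence $s(T_k)$ is nondecreasing and bounded by $1$, so the right side tends to zero. ∎

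In the quantum case, attaining $\frac12$ in (16) forces $s(Y_2)=s(X_1)=\frac12$ and $s(Y_1)=1$. Thus $\Delta(X_1;-\frac trX_2)=0$. Lemma 1 with $a/b=1/\rho$ gives $\Delta(X_1;\frac rtX_2)=0$. This says that $s(Y_1)=\frac12$, a contradiction.

In the secrecy case, attaining $\frac23$ in (17) and (18) forces $s(Y_1)=s(X_2)=\frac13$ and $s(Y_2)\ge\frac23$. Thus $\Delta(X_2;\frac trX_1)=0$. Lemma 1 gives $\Delta(X_2;-\frac rtX_1)=0$. This says that $s(Y_2)=\frac13$, again a contradiction. The proof of Theorem 1 is complete.

## V. Achievable Scheme with Several Helpers and no Eavesdropper CSI

Let the transmitter and $M\ge2$ independent helpers feed a lossless real interferometer, each with mean photon number at most $N$. The receiver and the eavesdropper hold the modes
$$Y_1=\sum_{i=1}^{M+1}h_iX_i,\qquad Y_2=\sum_{i=1}^{M+1}g_iX_i.$$
Here $h$ and $g$ are orthogonal unit vectors, and every $h_i$ is nonzero. The other outputs are discarded. The legitimate parties know only $h$. "Almost every $g$" refers to the uniform measure on the unit sphere of $h^\perp$.

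**Theorem 2.** *For every $\delta>0$ and every large $N$, there is a sequence of reliable codes of rate at least $(1-\delta)\log N$, chosen without knowledge of $g$, with the following property. For almost every $g$, the codes are secure for all $N\ge N_0(g)$. In view of (F1), the secure d.o.f. is $1$.*

Let $\Lambda_\ell$ be the additive group generated by the monomials of degree at most $\ell$ in $h_1^2,\ldots,h_{M+1}^2$. Its rank grows at most polynomially in $\ell$. We can therefore fix $\ell$ so that the ranks $J$ of $\Lambda_\ell$ and $J'$ of $\Lambda_{\ell+1}$ satisfy $J'\le(1+\delta)J$. Let $\beta\in\mathbb R^J$ list a basis of $\Lambda_\ell$, and choose a real $\alpha$ outside the countable field $\mathbb F=\mathbb Q(h_1,\ldots,h_{M+1})$.

Each digit of $V$, $\Phi$ and $c_i$ is now a vector in $\{1,\ldots,Q\}^J$, and $V,\Phi$ are independent and uniform. The inputs of the transmitter and of helper $i$ are
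$$\sum_{c_1}f(c_1)\,e^{2\pi i\,\Phi\cdot c_1/Q}\,\Big|\frac{\alpha}{h_1}\beta\cdot V+h_1\beta\cdot c_1\Big\rangle,\qquad \sum_{c_i}f(c_i)\,|h_i\,\beta\cdot c_i\rangle,$$
where $\beta$ acts on each digit. As in (4), products of packets are mapped to products of packets. The receiver's digits are
$$\alpha\,\beta\cdot V+\sum_ih_i^2\,\beta\cdot c_i.$$
The jamming sum has coordinates of size $O(Q)$ in a basis of $\Lambda_{\ell+1}$. We may thus impose (3) on the input alphabets and on this alphabet with $\Gamma=O(Q^{J+J'})$, and we take $\Gamma\ge(2Q)^{2J}$.

We first bound the receiver's term in (10). Since $\alpha\notin\mathbb F$, the receiver's packet determines $V$. Raising the same entry of every $c_i$ by one translates the inputs in the direction $h$, which is a translation of $Y_1$ alone. Hence (11) holds for each of the $KJ$ entries of $\Phi$, with $m=M+1$ and translation length $d^{-1/2}\beta_j\theta_k$. The derivation of (12) gives
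$$I(V,\Phi;Y_1)\ge K\big(2J\log Q-O(1)\big). \tag{24}$$

For the eavesdropper's term, put $\mu=g_2^2+g_3^2$ and consider the modes
$$Z=\frac{g_2X_2+g_3X_3}{\sqrt\mu},\qquad Z'=\frac{g_3X_2-g_2X_3}{\sqrt\mu}.$$
Their joint state is pure. Since $h_1\ne0$, the map $g\mapsto(g_2,g_3)$ sends $h^\perp$ onto $\mathbb R^2$. Therefore $g_3\ne0$ and $g_2/g_3\notin\mathbb F$ for almost every $g$. In that case, the digits of either mode determine $(c_2,c_3)$.

The alphabets of $Z$ and $Z'$ have difference sets of size at most $\Gamma$. For each $g$, almost every $\theta$ satisfies (3) on them for all large $K$. By Fubini's theorem, we can fix one $\theta$ that does so for almost every $g$. The packet expansion of the state of $ZZ'$ is then a Schmidt decomposition. By (6), $S(Z)\ge2KJ\log(Q/2)-o(1)$.

Given $(V,\Phi)$, the mode $Y_2$ mixes $Z$, with weight $\mu$, with an independent mode. By (F1) and (F2), for almost every $g$ and all $K\ge K_0(g)$,
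$$I(V,\Phi;Y_2)\le G(N_K)-S(Z)-\log\mu\le K\big((J'-J)\log Q+O(1)\big), \tag{25}$$
where the constant does not depend on $g$.

Subtract (25) from (24), divide by $\log N_K$, and let $K$ and then $Q$ grow. The resulting d.o.f. is
$$\frac{3J-J'}{J+J'}\ge\frac{2-\delta}{2+\delta}>1-\delta.$$

It remains to choose the code without knowing $g$. Fix $K$, and set the codebook rate just below (24) and the bin rate just above (25). The random ensemble in (F3) then does not involve $g$. Its expected leakage per channel use is bounded, and tends to zero at every $g$ satisfying (25). By dominated convergence, the average over those $g$ also tends to zero. Hence one sequence of reliable codes, taken along a subsequence of block lengths, is secure for almost every such $g$. There are only countably many $K$, so Theorem 2 follows.

## VI. Conclusions

We determined the growth with energy of the capacities of a beam splitter with a passive helper. There are $\frac12$ quantum d.o.f. at every irrational transmissivity, and $\frac23$ secure d.o.f. at every transmissivity that is neither rational nor quadratic. As in [15], the jamming signals are aligned at the receiver and fill the eavesdropper's space. Sending them partly in superposition lets a jammed dimension carry information as well. With two or more helpers, this removes the secrecy penalty against an unknown single-mode eavesdropper.

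At rational $\lambda$ we showed that both pre-logs are positive and strictly smaller, but we did not find their values. At quadratic irrational $\lambda$ we showed only that $\frac12\le\underline D_s\le\overline D_s\le\frac23$. All results assume a lossless device whose gains to the receiver are known exactly.
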